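# Comment on the universality of the load distribution: exact exponents for scale-free networks with growing mean degree

Claude

*Autonomous unpublished manuscript*

Goh, Kahng and Kim [1] measured the load, or betweenness centrality, $\ell$ in scale-free networks with degree distribution $p(k)\sim k^{-\gamma}$. They found $P(\ell)\sim\ell^{-\delta}$ with $\delta\simeq2.2$ for $2<\gamma\le3$ and conjectured that this value is universal. A classification of networks by $\delta$ followed [2]. Barthélemy [3,4] objected that his fitted values of $\delta$, and of the exponent $\eta$ in $\ell\sim k^\eta$, drift with $\gamma$ and with the number $m$ of links per node. He asked how $\eta$ depends on the parameters of the network. The reply [5] maintained universality for a restricted class of sparse networks. Both sides rest on numerical fits, and the published exact exponents that we know of concern trees [6,7].

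In this comment we derive $\delta$ and $\eta$ rigorously for the static model of [1], with $2<\gamma<3$ and $m=N^\mu$, $0<\mu<1$. They are explicit, non-universal functions of $\gamma$ and $\mu$, with infinitely many phases. Ref. [1] closes by asking about networks whose number of links grows faster than $N$, as it does here. We make no claim about fixed $m$, the case simulated in [1,3].

Put $\alpha=\gamma-2$, $A=1/\alpha$ and $\beta=1/(1+\alpha)$. The nodes are $1,\dots,N$. Two nodes are drawn with probabilities $P_u\propto u^{-\beta}$ and are linked if they are distinct and not yet linked. This is repeated until the network $G$ has $\lceil mN\rceil$ links. As in [4], the load is
$$\ell(v)=\sum_{s\ne v\ne t}\frac{\sigma_{st}(v)}{\sigma_{st}},$$
where $\sigma_{st}$ counts the shortest paths from $s$ to $t$ and $\sigma_{st}(v)$ counts those through $v$.

We write $f\lesssim g$ for $f\le g(\log N)^{O(1)}$, $f\approx g$ when this holds both ways, and $\asymp$ for equality up to constant factors. Constants depend only on $\gamma$ and $\mu$. "Whp" means with probability tending to one as $N\to\infty$. The nodes $v$ in the two theorems below have degree $k\asymp m(N/v)^\beta$ whp.

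The phases are separated by the points
$$\mu_d=\frac{1-\alpha}{A^{\lfloor(d-1)/2\rfloor}+A^{\lfloor d/2\rfloor}-1-\alpha},\qquad 1=\mu_1>\mu_2>\cdots\to0 .$$
Fix $d\ge2$ and $\mu_d<\mu<\mu_{d-1}$. We will see that $d$ is whp the diameter. Put
$$L=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad r_1=N\,m^{-(1+\alpha)(A^L-1)/(1-\alpha)},\qquad r_2=\frac{N^{1-\alpha}m^{1+\alpha}}{r_1}.$$
For $d\ge3$, $r_*=\min(r_1,r_2)$ is a positive power of $N$.

**Theorem 1 (the largest loads).** *Let $d\ge3$ and $1\le r\le r_*/(\log N)^{C}$, with $C$ a large constant. Whp the load of node $r$ and the $r$-th largest load in $G$ are both $\approx\Lambda(r)$, where*
$$\Lambda(r)=\frac{N^2}{r}\left[\Big(\frac r{r_1}\Big)^{\alpha^L\beta}+\mathbf 1_{d\text{ even}}\Big(\frac r{r_2}\Big)^{(1-\alpha)\beta}\right].\tag{1}$$
*The mean load of node $r$ is also $\approx\Lambda(r)$.*

For odd $d$, the tail of the load distribution therefore has the exponents
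$$\eta=\gamma-1-(\gamma-2)^L,\qquad \delta=1+\frac{\gamma-1}{\gamma-1-(\gamma-2)^L}.\tag{2}$$
For even $d$, these hold at the ranks, if any, where the first term of (1) is the larger. Where the second is the larger, as it always is near $r_*$, we get $\eta=2(\gamma-2)$ and $\delta=1+(\gamma-1)/\eta$. Up to logarithms, the nodes covered by Theorem 1 carry the total load of the network.

Ordinary nodes obey a different power law. Put $\chi=(1-\alpha-\alpha^L)_+$, where $a_+=\max(a,0)$, and
$$\ell_N=\Big(\frac Nm\Big)^{\alpha}m^{A^L}\max\Big(1,\frac{r_1}{r_2}\Big)^{\chi\beta},\qquad
\theta=\begin{cases}\max(A^{L-1},\,A^L-1),&d\text{ odd},\\ \min(A^L,\,A^{L-1}+1),&d\text{ even}.\end{cases}$$

**Theorem 2 (the bulk).** *Let $d\ge2$, $\eta_b=1+\theta$ and $\delta_b=1+\min\{1/\theta,\ (\gamma-1)/\eta_b\}$. There is $\varepsilon_0>0$ such that:*

*(i) if $w=(N/v)^\beta\le N^{\varepsilon_0}$, then whp $\ell(v)\approx\ell_Nw^{\eta_b}$;*

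*(ii) if $1\le R\le N^{\varepsilon_0}$, then whp the number of nodes with load above $R\ell_N$ is $\approx NR^{1-\delta_b}$.*

For $\gamma=5/2$, the first odd phases give the following values.

| $\mu$ | $d$ | $\eta$ | $\delta$ | $\eta_b$ | $\delta_b$ |
|---|---|---|---|---|---|
| $(1/5,\,1/3)$ | 3 | 1 | 5/2 | 2 | 7/4 |
| $(1/13,\,1/9)$ | 5 | 5/4 | 11/5 | 4 | 4/3 |
| $(1/29,\,1/21)$ | 7 | 11/8 | 23/11 | 8 | 8/7 |

The proofs use ideas from the study of distances in scale-free graphs: climbing through nodes of increasing degree [8,9], truncated path counting [10], and the counting of shortest paths [11]. Lemma 3 uses the moment method of [12]. Our contribution is to weigh every path through a given node against the routes that bypass it.

We first change variables. Let $n=Nm^{(1+\alpha)/(1-\alpha)}$. Give node $u$ the weight $x(u)=(n/u)^\beta$ and the *height* $y(u)=\log_n x(u)$. Heights run from $c=\mu/(1-\alpha+(1+\alpha)\mu)$ to $\beta$, and $N=n^\nu$ with $\nu=1-(1+\alpha)c$. Put
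$$K=d-L-2,\qquad \hat c=cA^L,\qquad y_*=\max(\hat c,1-\hat c),\qquad \xi=\frac{\log\log n}{\log n}.$$
Thus $K=L-1$ for odd $d$, $K=L$ for even $d$, and $n^\xi=\log n$. The condition on $\mu$ reads
$$cA^K<1-\hat c<cA^{K+1}.\tag{3}$$
So $1/2<\hat c<\beta$ for odd $d$, and $\alpha\beta<\hat c<1/2$ for even $d$. Note that $\alpha\beta=1-\beta$. The ranks $r_1,r_2,r_*$ correspond to the heights $\hat c,1-\hat c,y_*$.

Make the draws at the times of a unit-rate Poisson process. At time $T$, pairs are linked independently with probability $1-e^{-2TP_uP_v}$ [13]. Let $G_-$ and $G_+$ be the graphs at $T=mN/2$ and $T=2mN$. Each has $(1-o(1))T$ links on average, because $TP_uP_v\to0$ for $u,v\ge aN$, while the nodes below $aN$ have total probability $O(a^{1-\beta})$. By Chernoff's bound, $G_-\subset G\subset G_+$ except with probability $n^{-\omega(1)}$. In both graphs
$$p_{uv}\asymp\min\{1,\,x(u)x(v)/n\}.$$
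We construct paths in $G_-$ and bound their number in $G_+$.

For $c\le h\le\beta$, the *class* $V(h)=\{u:n^h\le x(u)<2n^h\}$ has $\asymp n^{1-(1+\alpha)h}$ nodes. For a node $u$ of height $h$,
$$\sum_{v\in V(h')}p_{uv}\asymp n^{h-\alpha h'-(h+h'-1)_+}.\tag{4}$$
Summing over classes and applying Chernoff's bound gives the degrees stated above.

Partition the nodes into $O(\log n)$ classes. The *profile* of a path is its sequence of class heights. There are $\lesssim1$ profiles of bounded length. Class heights differ from true heights by $O(1/\log n)$, which we absorb in error terms $O(\xi)$. By (4), the expected number of paths from a given node of height $h_0$ with profile $h_1,\dots,h_j$ is $O(n^e)$, where
$$e=h_0+(1-\alpha)\sum_{a=1}^{j-1}h_a-\alpha h_j-\sum_{a=1}^j(h_{a-1}+h_a-1)_+ .\tag{5}$$

The *good event* is that $G_-\subset G\subset G_+$ and that the following hold in $G_-$.

- Any two nodes whose heights sum to at least $1+3\xi$ are linked.
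- Every node has at least half its expected number of neighbors in every class where that expectation exceeds $\log^2n$.
- Every pair has at least half its expected number of common neighbors, if that expectation exceeds $\log^2n$.

By Chernoff's bound and a union bound, it fails with probability $n^{-\omega(1)}$.

**Lemma 1.** *On the good event, $G$ has diameter at most $d$. Suppose further that two nodes of heights $h,h'$ lie $q+q'+2$ steps apart on a shortest path. Let $X\le Y$ be the numbers $\min(A^qh,\beta)$ and $\min(A^{q'}h',\beta)$ in increasing order. Then $X+Y\le1+O(\xi)$, and the ends of the path are joined by $\gtrsim n^{X+\alpha Y-\alpha}$ shortest paths.*

*Proof.* By (4), a node of height $h$ has a neighbor of height at least $\min(Ah,\beta)-O(\xi)$. It can therefore *climb* in $q$ steps to height at least $\min(A^qh,\beta)-O(\xi)$. Let any two nodes climb $L$ and $K+1$ steps. By (3) and $\beta>1-\hat c$, the nodes reached are equal or linked. This bounds the diameter.

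Now let the two given nodes climb $q$ and $q'$ steps. The nodes reached are neither equal nor linked, since the path is shortest. Hence $X+Y\le1+O(\xi)$, and we may take $Y\le1-c$. Each of their common neighbors yields a different shortest path.

If $Y\ge\alpha\beta$, the class $V(1-Y)$ has $\asymp n^{(1+\alpha)Y-\alpha}$ nodes, each linked to both with probability $\gtrsim n^{X-Y}$. This gives the bound on the good event. If the expected number of common neighbors is below $\log^2n$, or if $Y<\alpha\beta$, the bound is trivial. ∎

The exponent in Lemma 1 increases with both heights, so they may be replaced by lower bounds.

For estimates in the other direction we use
$$\sum_ux(u)^{1+\alpha}\lesssim n,\qquad\sum_{y(u)\le h}x(u)^2=O(n^{1+(1-\alpha)h}),\qquad\sum_{y(u)>h}x(u)=O(n^{1-\alpha h}).$$
Call a path $u_0,\dots,u_j$ *$z$-bounded* if $y(u_a)\le A^az$ for $1\le a\le j$. By the second estimate, summing over the $z$-bounded paths of $G_+$ of length $j\le d$ from $u$ gives
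$$\mathbb E\sum x(u_j)=O\big(n^{y(u)+(A^j-1)z}\big).\tag{6}$$
Splitting at the first violation and using the third estimate gives
$$\mathbb P(\text{some path of length}\le d\text{ from }u\text{ is not }z\text{-bounded})=O(n^{y(u)-z}).\tag{7}$$

**Lemma 2.** *Let $u\ne u'$, $q,q'\le d$, $X=A^qy(u)$ and $Y=A^{q'}y(u')$. Whp, uniformly in $u,u'$, these nodes are joined in $G_+$ by $\lesssim n^{X+Y-1}$ paths of length at most $q+q'+1$, and by $\lesssim n^{X+\alpha Y-\alpha}$ paths of length $q+q'+2$. In particular there is no path of the first kind if $X+Y\le1-C_1\xi$, for a constant $C_1$.*

*Proof.* By (7), whp all paths of length at most $d$ from $u$ are $(y(u)+\xi)$-bounded, and likewise for $u'$. A path of the first kind consists of two such paths, of lengths at most $q$ and $q'$, joined by one link. By (6) their expected number is $\lesssim n^{X+Y-1}$.

A path of the second kind has a middle node $w$ between the ends $a,b$ of two such paths. Since $\min(1,t)\le t^\alpha$,
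$$\sum_wp_{aw}p_{wb}\lesssim x(a)x(b)^\alpha n^{-\alpha}.$$
The expected sum of $x(a)$ is $\lesssim n^X$. The expected sum of $x(b)^\alpha$ is $\lesssim n^{\alpha Y}$. This is immediate if $q'=0$, and otherwise follows from (6) at length $q'-1$ and $\sum x^{1+\alpha}\lesssim n$. Markov's inequality finishes the proof. ∎

By (3) and Lemma 2 with $q=L$, $q'=K$, two given nodes of $V(c)$ are whp at distance at least $d$. So the diameter is $d$.

**Lemma 3.** *Except with probability $n^{-\omega(1)}$, for every node $v$ and every profile of length $j\le d$, the number $Z$ of paths of $G_+$ from $v$ with that profile is $\lesssim n^e$. Here $e$ is given by (5) with $h_0=\max(y(v),y_*)$.*

*Proof.* Assign the exponent $0$ to $v$, $1-(1+\alpha)h_a$ to the $a$-th node, and $\min(0,h_{a-1}+h_a-1)$ to the $a$-th link. These sum to $e$.

Every subpath has a nonnegative total. Indeed the total is concave in $(h_1,\dots,h_j)\in[0,\beta]^j$, so it suffices to check $h_a\in\{0,\beta\}$. Then $v$, the nodes of height $\beta$, and the links among them contribute $0$, because $h_0,\beta>1/2$. A maximal run of nodes of height $0$ contributes $1$ with its inner links. It has at most two outer links, each contributing at least $-1/2$.

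Condition on the presence of $p-1$ such paths, and classify a further path by the nodes and links that it shares with them. These form disjoint subpaths, which can be chosen in $O(p^d)$ ways. Fixing them subtracts their nonnegative totals from $e$. Hence $\mathbb EZ^p\le(O(p^d)\,n^e)^p$. Take $p=\lceil\log^2n\rceil$ and use Markov's inequality and a union bound. ∎

We add the conclusion of Lemma 3 to the good event.

The lower bounds use the following *planting argument*. Let $\rho=C_2\xi$, with $C_2$ a large constant. Consider the paths of $G_-$ that extend a fixed node, or a fixed link on which we condition, through prescribed classes. Suppose that each new step, from height $h$ to height $h'$, has $h+h'\le1$ and $h-\alpha h'\ge\rho$. By (4), on the good event the number of these paths is at least a constant times its expectation.

Suppose also that each path $\pi$, given its presence, has some property with probability $1-o(1)$, uniformly. By Markov's inequality, whp the number of paths with that property is still at least a constant times the expectation. Given $\pi$, all other links are unconditioned. Lemma 2 therefore applies to *detours*, by which we mean paths that use no link of $\pi$.

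*Proof of Theorem 1.* Here $L\ge1$. The two terms of (1) are $n^{F_1(y)}$ and $n^{F_2(y)}$ at $y=y(r)$, where
$$F_1(y)=\nu+(1+\alpha-\alpha^L)y-\alpha c,\qquad F_2(y)=2\nu+2\alpha y-\alpha-(1-\alpha)\hat c .$$

For the upper bound, work on the good event, take any node $v$, and let $y=\max(y(v),y_*)$. A shortest path through $v$ consists of two arms from $v$, of lengths $i$ and $j$. For the first arm, with profile $h_1,\dots,h_i$, let $X=\max_aA^{a-1}h_a$. Define $Y$ likewise for the second arm, and name the arms so that $X\le Y$. Then $X\ge cA^{i-1}$ and $Y\ge cA^{j-1}$.

In (5) use $h_a\le\alpha^{a-1}X$, $h_i\ge c$, and
$$(1-\alpha)h_1-(y+h_1-1)_+\le(1-\alpha)\min(X,1-y).$$
By Lemma 3, the number of first arms with a given profile is $\lesssim n^{T_i(X)}$, where
$$T_i(X)=y+X-\alpha^{i-1}X-\alpha c-(1-\alpha)(X+y-1)_+ .$$
For $i=1$ this is immediate from (5).

Let $X$ and $Y$ be attained at distances $a$ and $a'$ from $v$. Lemma 1, with $q=a-1$ and $q'=a'-1$, gives $\min(X,\beta)+\min(Y,\beta)\le1+O(\xi)$. Hence $X\le1/2+O(\xi)$. It follows that $i\le L$ for odd $d$ and $i\le L+1$ for even $d$.

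Suppose first that $X\le\alpha y$. Then $cA^{i-1}\le\alpha\beta<\hat c$, so $i\le L$. The paths that share a first arm share an endpoint, so together they contribute at most $N$ to the load. The contribution of this case thus has exponent at most
$$\nu+y+(1-\alpha^{L-1})\alpha y-\alpha c=F_1(y).$$

Suppose next that $X>\alpha y$. We claim that the ends of the path are joined by $\gtrsim n^{X+\alpha Y-\alpha}$ shortest paths. If $Y\le\beta$, this is Lemma 1. If $Y>\beta$, then $a'\ge2$ and $X\le\alpha\beta+O(\xi)$, and we apply Lemma 1 with $q=a$, $q'=a'-2$. The first height is then $AX-O(\xi)$, and $AX>y>1/2$. So the second height is the smaller one and equals $\alpha Y$, which gives the claim.

Since $T_j(Y)\le\nu+\alpha y+\alpha Y-\alpha$, the contribution of this case has exponent at most
$$T_i(X)+T_j(Y)-(X+\alpha Y-\alpha)\le\nu+(1+\alpha)y-\alpha c-\alpha^{i-1}X-(1-\alpha)(X+y-1)_+ .$$
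If $i\le L$, then $\alpha^{i-1}X\ge\alpha^Ly$, and this is at most $F_1(y)$. If $i=L+1$, then $d$ is even and $X\ge\hat c$, and it is at most $F_2(y)$.

Both $F_1$ and $F_2$ are increasing, so all nodes $v\ge r$ have $\ell(v)\lesssim\Lambda(r)$ simultaneously. This bounds the $r$-th largest load. It also bounds the mean, since $\ell\le N^2$ and the good event fails with probability $n^{-\omega(1)}$.

For the lower bound let $y=y(v)\ge y_*+\rho$. Every node $t$ climbs in $L$ steps to $v$ or to a neighbor of $v$, so it is within distance $L+1$ of $v$. If the distance is exactly $L+1$, Lemma 1 with $q=L-1$, $q'=0$ gives
$$\sigma_{vt}\gtrsim n^{\alpha(y+\hat c-1)}.\tag{8}$$

Plant paths $s=\pi_0,\dots,\pi_L=v$ with $h_0=c$ and $h_a=\alpha^{L-a}(y-\rho)$ for $0<a<L$. Pair each with a node $t\in V(c)$ off the path. By (5) the expected number of pairs is $\approx n^{F_1(y)}$. We apply Lemma 2 twice.

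- For $\pi_a,\pi_b$ with $a<b$, take $q=b-a-1$, $q'=0$. The heights sum to at most $\alpha(y-\rho)+y\le1-\alpha\rho$. So whp no detour between them has length at most $b-a$.
- For $\pi_a$ and $t$, take $q=L-a$, $q'=L-1$. The heights are at most $y$ and $\alpha\hat c$, and $y+\alpha\hat c<1$. So whp no detour between them is shorter than $2L+1-a$, and $\lesssim n^{\alpha\hat c+\alpha y-\alpha}$ have that length.

Every path from $s$ to $t$ splits into links of $\pi$ and detours. Thus $s$ and $t$ are at distance $2L+1$, $t$ is at distance $L+1$ from $v$, and $\sigma_{st}\lesssim\sigma_{vt}$ by (8). Each such pair $(\pi,t)$ contributes $\sigma_{vt}/\sigma_{st}\gtrsim1$, so $\ell(v)\gtrsim n^{F_1(y)}$ whp.

For even $d$, apply Lemma 2 with $q=q'=L$. Whp at least half of the pairs $s,t\in V(c)$ are at distance $2L+2$ and have $\sigma_{st}\lesssim n^{(1+\alpha)\hat c-\alpha}$. Both nodes are then at distance $L+1$ from $v$, and (8) gives $\sigma_{st}(v)\gtrsim n^{2\alpha(y+\hat c-1)}$. Summing over these pairs gives $\ell(v)\gtrsim n^{F_2(y)}$.

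These bounds are uniform in $v$. By Markov's inequality, whp at least $r$ of the nodes $r,\dots,4r$ satisfy them, which bounds the $r$-th largest load from below. ∎

*Proof of Theorem 2.* Let $y=y(v)\le z\le c+\varepsilon$, with $\varepsilon>0$ a small constant. Put
$$\bar Y=\min(zA^{K+1},\,1-zA^K).$$
By (3), $\bar Y$ equals $zA^L$ for odd $d$ and $1-zA^L$ for even $d$, and $\hat c\le\bar Y<\beta$. Let $Y_z=\bar Y$ if $\chi>0$ and $Y_z=\hat c$ otherwise, and define
$$B(z)=\alpha-2\alpha c+(z-c)A^K+(1-\alpha-\alpha^L)Y_z .$$
Substitution gives $B(z)=\kappa-c+\theta(z-c)$ and $\ell_N=n^\kappa$, where
$$\kappa=\kappa_0+\chi(1-2\hat c)_+,\qquad\kappa_0=\alpha+(1-\alpha)\hat c-2\alpha c .$$

We first prove
$$\mathbb P\big(\ell(v)>n^{y+B(z)}\big)\lesssim n^{y-z}.\tag{9}$$
By (7) we may assume that all paths of length at most $d$ from $v$ are $z$-bounded. We also assume the good event.

Consider a shortest path with profile $h_0,\dots,h_D$ and with $v$ at position $i\le D/2$. Then $D\le d$ and $h_a\le A^{|a-i|}z$. By (5), the expected number of paths with this profile is $O(n^E)$, where
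$$E=2y-2\alpha c+(1-\alpha)\sum_{a\ne0,i,D}h_a-\sum_a(h_{a-1}+h_a-1)_+ .$$
Lemma 1 will show that the ends are joined by $\gtrsim n^\psi$ shortest paths, for a suitable $\psi\ge0$. By Markov's inequality, (9) follows once we show, up to $O(\xi)$, that
$$E-\psi\le2y-z+B(z).\tag{10}$$
The right side equals $\kappa$ at $y=z=c$, and all our bounds are Lipschitz in $y$ and $z$. A profile whose bound is below $\kappa$ by a constant at $y=z=c$ therefore satisfies (10) for small $\varepsilon$. We call such a profile *subleading*.

If $D\le L+1$, take $\psi=0$. At $y=z=c$ we have $E\le2\alpha\hat c-2\alpha c$. This is below $\kappa_0$, because $\alpha(1-\hat c)+\hat c>(1+\alpha^2)\hat c>2\alpha\hat c$. These profiles are subleading.

Now let $D=L+2+k$ with $0\le k\le K$, and put $H=\max_{a\ge L+2}A^{a-L-2}h_a\ge cA^k$. Apply Lemma 1 to position $0$, with $q=L$, and to the position attaining $H$. It gives $H\le1-\hat c+O(\xi)$ and allows $\psi=\phi(H)$, where
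$$\phi(H)=\big(\min(\hat c,H)+\alpha\max(\hat c,H)-\alpha\big)_+ .$$
Bound the heights up to position $L+1$ through $z$, and the later ones through $H$. With $g_k(H)=(1-\alpha^k)H-\phi(H)$, the geometric sums give
$$E-\psi\le2(y-z)+z(A^{i-1}+A^{L+1-i})-2\alpha c+g_k(H).\tag{11}$$

The function $\phi$ vanishes up to $H_0=\alpha(1-\hat c)$, has slope $1$ up to $\hat c$, and has slope $\alpha$ afterwards. Put $g=H_0-c+\chi(1-2\hat c)_+$, so that $\kappa=c+\hat c-2\alpha c+g$. For $cA^K\le H\le1-\hat c$ we have
$$g_K(H)\le\begin{cases}H_0-\alpha^KH,&d\text{ odd},\\(1-\alpha-\alpha^L)H-\hat c+\alpha,&d\text{ even},\end{cases}$$
and in both cases this is at most $g$.

For $k<K$, $g_k$ is below $g$ by a constant. If $H\ge cA^K$, this follows from $g_k=g_K-(\alpha^k-\alpha^K)H$. If $H\le cA^K$, then (3) gives
$$g_k\le(1-\alpha^k)H_0\le H_0-\alpha^K(1-\hat c)<H_0-c .$$
Moreover $A^{i-1}+A^{L+1-i}\le1+A^L$, with equality only for $i=1$ or $i=L+1$. So every profile is subleading unless $D=d$ and $i\in\{1,L+1\}$.

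If $d$ is even and $\chi=0$, then $\theta=A^L$, and (11) gives (10) for both values of $i$. This covers $d=2$. Otherwise $L\ge1$, and two cases remain.

In the first, $i=L+1$, which forces $d$ even and hence $\chi>0$. Bound all heights through $z$ and take $\psi=\phi(\hat c)$. At $y=z=c$ this gives
$$E-\psi\le2\hat c-2\alpha c-\phi(\hat c)=\kappa_0<\kappa,$$
so the profile is subleading.

In the second, $i=1$. Put $Y=\max_{a\ge K+2}A^{a-K-2}h_a\ge\hat c$. We may take $\psi=cA^K+\alpha Y-\alpha$. For even $d$ this is $\phi(H)$, since $Y=H$. For odd $d$, either $Y=AH$ and it is again $\phi(H)$, or $Y=h_{L+1}$ and Lemma 1 applies with $q=K$, $q'=0$.

Positions $K+3,\dots,d-1$ contribute at most $(\alpha-\alpha^L)Y$ to $E$. Positions $2,\dots,K+2$, together with the term $-(h_{K+1}+h_{K+2}-1)_+$, contribute at most
$$(A^K-1)z+(1-\alpha)\min(Y,\bar Y).$$
For odd $d$ this follows from $h_{K+2}\le\min(Y,zA^{K+1})$. For even $d$ it follows because the last two positions and that term give at most $(1-\alpha)\min(1,zA^K+Y)$. Hence
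$$E-\psi\le2y-z+\alpha-2\alpha c+(z-c)A^K+(1-\alpha)\min(Y,\bar Y)-\alpha^LY .$$
Over $Y\ge\hat c$ this is largest at $Y=Y_z$. This proves (10), and so (9).

We next prove that whp, uniformly,
$$\ell(v)\gtrsim n^{y+B(z)}\tag{12}$$
in each of two situations:

(a) $z=y$;

(b) $d\ge4$, and we condition on a link of $G_-$ from $v$ to a given node $u\in V(Az)$.

Plant paths $\pi_0,\dots,\pi_d$ with $\pi_1=v$ and $h_0=h_d=c$. In situation (b) set $\pi_2=u$. For the other positions choose
$$h_a=A(h_{a-1}-\rho)\quad(2\le a\le K+1),\qquad h_{K+2+j}=\alpha^j(Y_z-C_3\rho)\quad(0\le j<L).$$
Since $Y_z\le\bar Y$, every step meets the conditions of the planting argument if the constant $C_3$ is large enough. By (5), the expected number of paths is $\approx n^{E'}$ with
$$E'=y-2\alpha c+zA^K+(1-\alpha^L)Y_z .$$

Let $Y'=\max(\hat c,Y_z-C_3\rho)$. Then $h_a\le A^{a-1}z$ for $1\le a\le K+1$, and $h_b\le\alpha^{b-K-2}Y'$ for $b\ge K+2$. Apply Lemma 2 to each pair $\pi_a,\pi_b$ with $a<b$, as follows.

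| positions | $q$ | $q'$ | bounds on $X,\ Y$ |
|---|---|---|---|
| $b\le K+1$ | $b-a-1$ | $0$ | $zA^K,\ zA^K$ |
| $a\ge K+2$ | $0$ | $b-a-1$ | $Y',\ \alpha Y'$ |
| $1\le a\le K+1<b$ | $K+1-a$ | $b-K-2$ | $zA^K,\ Y'$ |
| $a=0,\ b\ge K+2$ | $K$ | $b-K-2$ | $cA^K,\ Y'$ |

In every row the two bounds sum to at most $1-\rho$. In the first three rows, whp there is no detour of length at most $b-a$. In the last row, whp there is none shorter than $b$, and $\lesssim n^{cA^K+\alpha Y_z-\alpha}$ have length $b$.

So $\pi$ is a shortest path, and any other shortest path between its ends is one detour from $\pi_0$ followed by the rest of $\pi$. Its contribution to the load is therefore $\gtrsim n^{-(cA^K+\alpha Y_z-\alpha)}$. Since $E'-(cA^K+\alpha Y_z-\alpha)=y+B(z)$, this proves (12).

Part (i) now follows from (12a) and from (9) with $z=y+O(\xi)$, because $n^{y+B(y)}=\ell_Nw^{\eta_b}$.

For the upper bound in part (ii), let $v$ have $w^{\eta_b}<R$, and choose $z$ so that $n^{y+B(z)}=R\ell_N$. Since $\theta\ge1$, we have $y\le z\le c+\varepsilon$ for small $\varepsilon_0$. Then (9) gives
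$$\mathbb P(\ell(v)>R\ell_N)\lesssim(w^{\eta_b}/R)^{1/\theta}\le(w^{\eta_b}/R)^{\delta_b-1}.$$
The final bound is trivial when $w^{\eta_b}\ge R$. As $w^{\eta_b(\delta_b-1)}\le w^{\gamma-1}=N/v$, summing over $v$ and using Markov's inequality bounds the count by $\lesssim NR^{1-\delta_b}$.

For the lower bound, take the class whose height $y$ satisfies $n^{\eta_b(y-c)}=R(\log n)^{C_4}$, with $C_4$ large. It has $\approx NR^{-(\gamma-1)/\eta_b}$ nodes. By (12a), whp at least half of them have load above $R\ell_N$. This suffices for $d\le3$, where $\alpha\theta\le1$ and so $\delta_b-1=(\gamma-1)/\eta_b$.

For $d\ge4$, also choose $z$ with $n^{\theta(z-c)}=R(\log n)^{C_4}$. By (4), the nodes of $V(c)$ have a neighbor in $V(Az)$ independently, with probability $\asymp n^{c-z}$. Whp there are $\asymp Nn^{c-z}\approx NR^{-1/\theta}$ such nodes. By (12b), the expected number of them with load at most $R\ell_N$ is $o(Nn^{c-z})$. The two lower bounds together give (ii). ∎

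The proofs show why the exponents vary. A hub collects traffic from the nodes that lie up to $L$ steps below it. The minimum degree cuts this basin off, which produces the term $(\gamma-2)^L$ in (2). For even $d$, a hub also serves as the midpoint of paths of length $d$, which produces the second term of (1). In both cases $\eta<2$ and $\delta>(\gamma+1)/2$, in agreement with the bounds proposed in [3,4].

In the bulk those bounds fail whenever $\theta>1$. The argument of [4] assumes that the neighbors of a node lead to regions of comparable size, whereas here a few large neighbors dominate. The usual relation $\eta=(\gamma-1)/(\delta-1)$ [14] also fails in the bulk when $(\gamma-2)\theta>1$, and thus for every $d\ge6$. Among nodes with a given large load, most then owe it to one exceptional neighbor rather than to their own degree.

We have not determined the loads between the ranges of the two theorems, the logarithmic factors, or the behavior at the points $\mu=\mu_d$. The effect of degree correlations beyond those of the static model, raised in [3], also remains to be worked out in this regime.

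---

[1] K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. **87**, 278701 (2001).

[2] K.-I. Goh, E. Oh, H. Jeong, B. Kahng, and D. Kim, Proc. Natl. Acad. Sci. USA **99**, 12583 (2002).

[3] M. Barthélemy, Phys. Rev. Lett. **91**, 189803 (2003).

[4] M. Barthélemy, Eur. Phys. J. B **38**, 163 (2004).

[5] K.-I. Goh, C.-M. Ghim, B. Kahng, and D. Kim, Phys. Rev. Lett. **91**, 189804 (2003).

[6] G. Szabó, M. Alava, and J. Kertész, Phys. Rev. E **66**, 026101 (2002).

[7] B. Bollobás and O. Riordan, Phys. Rev. E **69**, 036114 (2004).

[8] F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA **99**, 15879 (2002).

[9] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[10] S. Dereich, C. Mönch, and P. Mörters, Adv. Appl. Probab. **44**, 583 (2012).

[11] R. van der Hofstad and J. Komjáthy, J. Stat. Phys. **169**, 223 (2017).

[12] S. Janson, K. Oleszkiewicz, and A. Ruciński, Israel J. Math. **142**, 61 (2004).

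[13] D.-S. Lee, K.-I. Goh, B. Kahng, and D. Kim, Nucl. Phys. B **696**, 351 (2004).

[14] A. Vázquez, R. Pastor-Satorras, and A. Vespignani, Phys. Rev. E **65**, 066130 (2002).
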